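# Ascending Prices for Revenue Maximization in Social Advertising

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a social network platform should assign seed users to $h$ budgeted advertisers so as to maximize its revenue. Han et al. (SIGMOD 2021) state an approximation ratio of $1/3$ for one advertiser and $\Theta(1/h)$ in general, using a threshold greedy algorithm inside a binary search. We give a shorter proof of a stronger guarantee. Our algorithm visits each advertiser once and keeps a price on each user. Its ratio is $1/3$ for $h=1$ and $1/5$ for every $h$. One Chernoff bound and one union bound extend the result to the setting without an influence oracle. We also show that a change of algorithm is necessary, because the printed algorithm of Han et al. can be arbitrarily far from optimal with four advertisers.

## 1 Introduction

A social network platform can sell advertisers the attention generated by word of mouth. It recruits *seed users* to endorse an ad, the ad spreads through the network, and the advertiser pays the platform for every engagement. Each of the $h$ advertisers has one budget, which must cover both these payments and the seeds' incentives. No user may endorse two ads. The *revenue maximization* (RM) problem asks for the assignment of seeds that earns the platform the most.

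**Previous Work and Limitations.** Aslay et al. [1] introduced RM and gave approximation ratios that depend on the network. The main theorem of Han et al. [8, Theorem 3.5] removes this dependence. Given an exact influence oracle and any $\tau\in(0,1)$, it asserts the ratio

$$
\lambda=\begin{cases}
1/3, & h=1;\\[2pt]
\dfrac{1}{2(h+1)(1+\tau)}, & h\in\{2,3\};\\[8pt]
\dfrac{1}{(h+6)(1+\tau)}, & h\ge 4.
\end{cases}\tag{1}
$$

Without an oracle, they assert the ratio $\lambda-\epsilon$ with high probability when budgets may be exceeded by a factor of $1+\varrho$ [8, Theorem 4.3]. We know of no other proof of these guarantees. Their argument has several layers of cases, and it fails for the printed algorithm in the case $h\ge4$ (Section 2.2).

**Contributions.** We prove both guarantees with $\lambda$ replaced by

$$
\lambda^*=\begin{cases}1/3,&h=1;\\ 1/5,&h\ge2.\end{cases}\tag{2}
$$

This is at least $\lambda$ for all $h$ and $\tau$, and strictly larger for $h\ge2$.

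First, we give a deterministic algorithm with ratio $\lambda^*$ in the oracle model (Section 3). The proof establishes one inequality for a single advertiser who faces prices, and then sums it over the advertisers. It needs no binary search, no classification of the optimal seeds, and no case analysis on the number of exhausted budgets. The pricing loop is due to Dobzinski et al. [7], and the rule of buying only at twice the price appears in Cai et al. [4]. What we add is a greedy step that makes these ideas work when revenue itself consumes the budget.

Second, we remove the oracle (Section 4). A single sample of polynomial size estimates the revenue of *every* seed set within a small relative error, so the oracle algorithm applies unchanged.

Section 2 defines the problem, Section 5 discusses related work, and Section 6 concludes. All proofs are in the appendices and use no result of [8].

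## 2 Preliminaries

### 2.1 Problem Statement

The network is a directed graph $G=(V,E)$ with $n$ nodes and $m$ edges. Advertiser $i\in[h]$ has a budget $B_i>0$, a cost per engagement $\mathit{cpe}(i)>0$, and a seeding cost $c_i(u)\ge0$ for each node $u$. For a function $c$ on nodes, we write $c(A)=\sum_{u\in A}c(u)$.

**Influence Propagation Model.** As in [1, 8], we use the Topic-aware Independent Cascade model [2], which gives each edge $e$ a probability $p^i_e$ for each ad $i$. Make every edge $e$ *live* independently with probability $p^i_e$. The *spread* $\sigma_i(A)$ is the expected number of nodes reachable from $A$ along live edges. The seeds themselves count, so $\sigma_i(A)\ge|A|$.

The revenue from advertiser $i$ is $\pi_i(A)=\mathit{cpe}(i)\,\sigma_i(A)$. We write $\pi_i(u\mid A)=\pi_i(A\cup\{u\})-\pi_i(A)$. The function $\pi_i$ is monotone, vanishes on $\emptyset$, and is submodular, meaning that $\pi_i(u\mid A)$ does not increase as $A$ grows [9].

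**The RM Problem.** Call $A\subseteq V$ *affordable* for $i$ if $\pi_i(A)+c_i(A)\le B_i$. Every subset of an affordable set is affordable.

**Definition 2.1.** An allocation $\vec S=(S_1,\dots,S_h)$ is *feasible* if its sets are pairwise disjoint and each $S_i$ is affordable for $i$. The RM problem is to find a feasible allocation maximizing $\pi(\vec S)=\sum_i\pi_i(S_i)$.

We fix an optimal allocation $\vec O=(O_1,\dots,O_h)$ and put $\mathrm{OPT}=\pi(\vec O)$. If $T$ is an ordered list and $u\in T$, then $T^{<u}$ denotes the set of nodes preceding $u$.

### 2.2 Existing Solutions

For $h\ge2$, the algorithm $\mathsf{RM\_with\_Oracle}$ of [8] selects node–advertiser pairs by marginal gain, skipping those whose ratio of gain to payment is below a threshold. A binary search chooses the threshold. The analysis splits the optimal solution into three classes. It then treats separately the runs in which zero, one, or at least two budgets are exhausted, and the possible outcomes of the search.

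**Limitations of the Existing Solutions.** Appendix A of [8] compares the gain of a selected pair $(u,i)$ with that of the pair $(u,j)$ in the optimal solution. The greedy rule justifies this only while $(u,j)$ is still under consideration. If advertiser $j$ has already exhausted its budget, that pair may have been discarded. This gap affects the statement itself.

**Proposition 2.2.** *For every integer $N\ge2$ there is an instance with $h=4$ and $\mathrm{OPT}\ge N$ on which $\mathsf{RM\_with\_Oracle}(\tau)$, as printed in the arXiv version of [8], earns at most $5$ for every $\tau\in(0,1)$.*

We therefore prove the theorem of [8] as a statement about what a polynomial-time algorithm can guarantee, and we supply a different algorithm. Nothing below depends on Proposition 2.2.

## 3 Solving RM with an Oracle

In this section, $\pi_1,\dots,\pi_h$ may be any monotone submodular functions with $\pi_i(\emptyset)=0$, accessed through a value oracle.

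### 3.1 Algorithm for a Single Advertiser

Suppose that every node $u$ carries a price $q(u)\ge0$. Prices are only bookkeeping: they record what a node is worth to its current holder, and they are never charged to a budget. The *surplus* of a set $A$ for advertiser $i$ is $\pi_i(A)-q(A)$.

Let $U$ be the set of nodes $u$ for which $\{u\}$ is affordable for $i$. A node $u\in U\setminus A$ is a *candidate at $A$* if $\pi_i(u\mid A)>2q(u)$. Its *net rate* is then

$$
\zeta(u\mid A)=\frac{\pi_i(u\mid A)-2q(u)}{\pi_i(u\mid A)+c_i(u)}\in(0,1].
$$

> **Algorithm 1: $\mathsf{PricedGreedy}(i,q)$**
>
> 1. Start with an empty list $S$ and $D=\emptyset$.
> 2. While $D=\emptyset$ and there is a candidate at $S$:
>    - let $x$ be a candidate at $S$ of maximum net rate;
>    - if $S\cup\{x\}$ is affordable, append $x$ to $S$; otherwise set $D\gets\{x\}$.
> 3. Return whichever of $S$ and $D$ has the larger surplus.

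With zero prices, this is essentially the single-advertiser algorithm of [8]. Ties are broken arbitrarily.

**Theorem 3.1.** *$\mathsf{PricedGreedy}(i,q)$ returns an affordable list $T$ with $\pi_i(u\mid T^{<u})>2q(u)$ for all $u\in T$. Moreover, every set $O$ affordable for $i$ satisfies*

$$
\pi_i(O)\le 3\big(\pi_i(T)-q(T)\big)+2q(O).\tag{3}
$$

The proof (Appendix A) uses the rate at which the algorithm stops. Nodes left out have at most this rate, and nodes picked have at least this rate.

### 3.2 Algorithm for Multiple Advertisers

The advertisers act in turn. Each may take nodes from earlier advertisers, and the price of a node it takes rises to that node's marginal revenue.

> **Algorithm 2: $\mathsf{RM\_by\_Prices}$**
>
> 1. Set $q(u)\gets0$ for all $u\in V$.
> 2. For $i=1,\dots,h$:
>    - $T_i\gets\mathsf{PricedGreedy}(i,q)$;
>    - remove the nodes of $T_i$ from $S_1,\dots,S_{i-1}$, and set $S_i\gets T_i$;
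>    - set $q(u)\gets\pi_i(u\mid T_i^{<u})$ for each $u\in T_i$.
> 3. Return $\vec S=(S_1,\dots,S_h)$.

**Theorem 3.2.** *$\mathsf{RM\_by\_Prices}$ makes $O(hn^2)$ oracle calls and returns a feasible allocation $\vec S$ with $\pi(\vec S)\ge\lambda^*\,\mathrm{OPT}$.*

The idea (Appendix B.1) is that each round raises the total price by exactly the surplus in (3), while the final total price is at most the revenue. Summing (3) over the advertisers gives the factor $3+2=5$.

### 3.3 Putting It Together

For $h=1$ we have $\lambda^*=\lambda$. For $h\ge2$, equation (1) gives $\lambda<1/6<\lambda^*$. Theorem 3.2 therefore yields the main guarantee of [8].

**Corollary 3.3.** *For every $h\ge1$ and every $\tau\in(0,1)$, $\mathsf{RM\_by\_Prices}$ is a $\lambda$-approximation algorithm for RM.*

## 4 Solving RM Without an Oracle

Exact spreads are #P-hard to compute [5], so we now estimate them.

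### 4.1 Reverse Reachable Sets

To draw a *reverse reachable set* (RR-set) $R$ for ad $i$, sample the live edges, choose a uniform node $v$, and collect all nodes that can reach $v$ along live edges [3]. The set $R$ meets $A$ exactly when $v$ is reachable from $A$. Hence

$$
\Pr[R\cap A\ne\emptyset]=\sigma_i(A)/n.\tag{4}
$$

Draw $\theta$ independent RR-sets for each ad $i$, and let $X_i(A)$ count those that meet $A$. Define

$$
\widetilde\pi_i(A)=\mathit{cpe}(i)\cdot n\,X_i(A)/\theta .
$$

This is a scaled coverage function, so it is monotone, submodular, and zero on $\emptyset$.

**Lemma 4.1.** *Let $\eta,\delta\in(0,1)$ and $\theta=\lceil 3n\eta^{-2}\ln(3hn/\delta)\rceil$. With probability at least $1-\delta$,*

$$
(1-\eta)\pi_i(A)\le\widetilde\pi_i(A)\le(1+\eta)\pi_i(A)\qquad\text{for all }i\in[h]\text{ and all }A\subseteq V.
$$

Although there are up to $n^k$ sets of size $k$, each has spread at least $k$, so its failure probability decays fast enough for a union bound.

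### 4.2 One-Batch Sampling

> **Algorithm 3: $\mathsf{RM\_by\_Samples}(\epsilon,\varrho,\delta)$**
>
> 1. Put $\eta=\min\{\epsilon,\varrho\}/3$, and draw $\theta$ RR-sets per ad as in Lemma 4.1.
> 2. Run $\mathsf{RM\_by\_Prices}$ with the revenue functions $\widehat\pi_i=\widetilde\pi_i/(1+\eta)$ and the original costs and budgets.

**Theorem 4.2.** *Let $\epsilon,\varrho,\delta\in(0,1)$. Algorithm 3 runs in time polynomial in $n,m,h,1/\epsilon,1/\varrho$ and $\log(1/\delta)$, and returns pairwise disjoint sets $S_1,\dots,S_h$. With probability at least $1-\delta$,*

$$
\pi_i(S_i)+c_i(S_i)\le(1+\varrho)B_i\quad\text{for all }i,\qquad\text{and}\qquad \pi(\vec S)\ge(\lambda^*-\epsilon)\,\mathrm{OPT}.
$$

Since $\lambda^*\ge\lambda$, this contains the guarantee of [8, Theorem 4.3].

**Discussion.** The sample size in Algorithm 3 is fixed in advance and does not depend on the budgets. Han et al. use a budget-dependent bound together with an early stopping rule. We do not claim to use fewer samples on every instance, and we make no experimental claims.

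## 5 Related Work

**Influence Maximization.** Kempe et al. [9] established the submodularity of the spread, and Borgs et al. [3] introduced RR-sets. Our use of a Chernoff bound with a union bound over seed sets follows Tang et al. [16]. The observation that $k$ seeds have spread at least $k$ is also standard in that literature.

**Social Advertising.** The closest works are [1] and [8]. From [8] we retain the denominator of the net rate and the comparison of the greedy set with the first node that does not fit. That comparison is classical for knapsack constraints; see, for example, [10]. Tang and Yuan [15] study one advertiser under a different objective, in which revenue is truncated at the remaining budget.

**Submodular Optimization.** Algorithm 2 and its accounting of prices follow the greedy algorithm of Dobzinski, Nisan and Schapira [7] for XOS auctions, which uses exact demand queries. Cohen, Katzir and Raz [6] use a similar sequential scheme for the generalized assignment problem.

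Cai, Thomas and Weinberg [4], building on [12], obtain an approximate demand oracle without budgets by accepting an item when its marginal value is at least twice its price. The same doubling appears in [14]. In the terminology of [4], Theorem 3.1 gives a $(1/3,1/2)$-approximate demand oracle over the affordable sets.

Klimm and Knaack [11] obtain a constant ratio for submodular assignment with per-agent budgets, even in the random-order online model, using continuous greedy. Their budget constraints are linear, whereas those of RM contain the submodular revenue.

## 6 Conclusion

One pass over the advertisers with ascending prices gives a $1/5$-approximation for RM, and a $1/3$-approximation when there is one advertiser. A uniform sampling bound extends both ratios to the setting without an oracle, with an arbitrarily small loss in ratio and an arbitrarily small budget overshoot. We have not tried to optimize the constant. It would also be useful to evaluate the method on large networks with progressive sampling.

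## Appendix A. Proof of Theorem 3.1

We drop the index $i$, and let $S$ and $D$ denote their values at termination. Both are affordable, since $D\subseteq U$ has at most one node. Each $u\in S$ was a candidate at $S^{<u}$. If $D=\{x\}$, then $\pi(x\mid\emptyset)\ge\pi(x\mid S)>2q(x)$. This proves the first assertion.

Put $r=\zeta(x\mid S)$ if $D=\{x\}$, and $r=0$ if $D=\emptyset$. Thus $0\le r\le1$. For $u\notin A$, define

$$
g(u\mid A)=(1-r)\,\pi(u\mid A)-2q(u)-r\,c(u).
$$

By submodularity, $g(u\mid A)$ does not increase as $A$ grows. If $u$ is a candidate at $A$, then $g(u\mid A)$ has the same sign as $\zeta(u\mid A)-r$.

**Nodes left out.** Every $u\in U\setminus S$ has $g(u\mid S)\le0$. For a non-candidate, this follows from $\pi(u\mid S)\le2q(u)$. If $u$ is a candidate at $S$, then the loop ended with $D=\{x\}$, and the choice of $x$ gives $\zeta(u\mid S)\le r$.

An affordable set $O$ lies in $U$. Monotonicity and submodularity, followed by summing $g(u\mid S)\le0$ over $O\setminus S$, give

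$$
(1-r)\big(\pi(O)-\pi(S)\big)\le(1-r)\sum_{u\in O\setminus S}\pi(u\mid S)\le2q(O)+r\,c(O).
$$

Rearranging and using $\pi(O)+c(O)\le B$, we obtain

$$
\pi(O)\le\pi(S)+2q(O)+rB.\tag{5}
$$

**Nodes picked.** If $u\in S\cup D$ was picked when the list was $A$, then $g(u\mid A)\ge0$. When $D=\emptyset$, this follows from the candidate condition. When $D=\{x\}$, the inclusion $A\subseteq S$ shows that $x$ was a candidate at $A$ and that $g(x\mid A)\ge g(x\mid S)=0$. Hence $\zeta(u\mid A)\ge\zeta(x\mid A)\ge r$, as required.

Summing over the picked nodes, the marginal revenues telescope, and

$$
\pi(S\cup D)-2q(S\cup D)\ge r\big(\pi(S\cup D)+c(S\cup D)\big)\ge rB.\tag{6}
$$

The last step holds because either $r=0$ or $S\cup D$ is not affordable.

Finally, substitute (6) into (5) and use $\pi(S\cup D)\le\pi(S)+\pi(D)$:

$$
\pi(O)-2q(O)\le2\big(\pi(S)-q(S)\big)+\big(\pi(D)-2q(D)\big)\le3\big(\pi(T)-q(T)\big).\qquad\square
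$$

## Appendix B. Other Proofs

### B.1 Proof of Theorem 3.2

The final sets are disjoint, and each is affordable because $S_i\subseteq T_i$. Each of the $h$ rounds uses $O(n^2)$ oracle calls.

Let $q_i$ be the prices just before round $i$, and let $q^*$ be the final prices. By the first assertion of Theorem 3.1, prices never decrease. Round $i$ changes only the prices in $T_i$, and their new sum telescopes to $\pi_i(T_i)$. Therefore

$$
q^*(V)=\sum_i\big(\pi_i(T_i)-q_i(T_i)\big).
$$

Summing (3) with $O=O_i$ and $q=q_i$ gives

$$
\mathrm{OPT}\le3q^*(V)+2\sum_iq_i(O_i).
$$

The last sum is at most $q^*(V)$, because $q_i\le q^*$ and the sets $O_i$ are disjoint. It is zero when $h=1$. In both cases $\lambda^*\,\mathrm{OPT}\le q^*(V)$.

It remains to show that $q^*(V)\le\pi(\vec S)$. A node outside $\bigcup_iS_i$ was never taken and has price zero. A node in the final set $S_i$ was last priced in round $i$. By submodularity,

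$$
q^*(S_i)=\sum_{u\in S_i}\pi_i(u\mid T_i^{<u})\le\sum_{u\in S_i}\pi_i(u\mid S_i\cap T_i^{<u})=\pi_i(S_i).
$$

Summing over $i$ finishes the proof. $\square$

### B.2 Proof of Lemma 4.1

We use the following Chernoff bound [13, Corollary 4.6]. If $X$ is a sum of independent $\{0,1\}$ variables with $\mathbb E X=\mu$, and $0<\eta<1$, then $\Pr[|X-\mu|\ge\eta\mu]\le2e^{-\eta^2\mu/3}$.

The claim is trivial for $A=\emptyset$. If $|A|=k\ge1$, then (4) gives $\mathbb E X_i(A)=\theta\sigma_i(A)/n\ge\theta k/n$. So the claim fails for the pair $(i,A)$ with probability at most $2(\delta/(3hn))^k$. The total failure probability is at most

$$
h\sum_{k\ge1}n^k\cdot2\Big(\frac{\delta}{3hn}\Big)^k=\frac{2\delta/3}{1-\delta/(3h)}\le\delta.\qquad\square
$$

### B.3 Proof of Theorem 4.2

Each RR-set is found by one graph search, and each value of $\widehat\pi_i$ by one scan of the sample. The running time is therefore polynomial.

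Assume the event of Lemma 4.1. Since $\eta\le1/3$, we have $(1+\eta)/(1-\eta)\le1+3\eta$, and so

$$
\widehat\pi_i\le\pi_i\le(1+3\eta)\,\widehat\pi_i\qquad\text{for all }i.
$$

By Theorem 3.2, the output is feasible for the functions $\widehat\pi_i$. Its sets are thus disjoint, and $\pi_i(S_i)+c_i(S_i)\le(1+3\eta)B_i\le(1+\varrho)B_i$.

Because $\widehat\pi_i\le\pi_i$, the allocation $\vec O$ is also feasible for the functions $\widehat\pi_i$. Theorem 3.2 then gives

$$
\pi(\vec S)\ge\sum_i\widehat\pi_i(S_i)\ge\lambda^*\sum_i\widehat\pi_i(O_i)\ge\frac{\lambda^*}{1+\epsilon}\,\mathrm{OPT}\ge(\lambda^*-\epsilon)\,\mathrm{OPT}.\qquad\square
$$

### B.4 Proof of Proposition 2.2

This proof uses the procedure and variable names of [8, Algorithms 1–5].

Take $n=N+4$ nodes $a_1,a_2,a_1',a_2',u_1,\dots,u_N$. The only edges are $(a_1,a_1')$ and $(a_2,a_2')$, each with probability $1$ for every ad.

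- Advertiser 1 has $\mathit{cpe}(1)=1$, budget $2N$, and $c_1(a_1)=c_1(a_2)=2N-2$.
- Advertisers 2, 3 and 4 have cost per engagement $1/n$ and budget $n+1$.
- All other seeding costs are $1$.

Advertiser 1 can afford $\{u_1,\dots,u_N\}$, so $\mathrm{OPT}\ge N$. Each other advertiser can afford all of $V$ and yields revenue at most $1$.

For $h=4$, the algorithm runs $\mathsf{Search}(\tau,2)$, whose first call is $\mathsf{ThresholdGreedy}(0)$. This call first examines $(a_1,1)$ and $(a_2,1)$, the only pairs with gain $2$. By symmetry, we may assume that it sets $S_1=\{a_1\}$ and $D_1=\{a_2\}$. All later pairs of advertiser 1 are discarded. No other budget overflows and no rate is below zero, so every remaining node is assigned to advertiser 2, 3 or 4.

The subsequent call to $\mathsf{Greedy}$ for advertiser 1 therefore sees only $a_2$. That advertiser receives $\{a_1\}$ or $\{a_2\}$. Either set uses its whole budget, so $\mathsf{Fill}$ adds nothing to it. The total revenue is at most $2+3=5$, and the call returns $b=1$.

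Since $b<2$, $\mathsf{Search}$ sets $\gamma_2=0$. Its stopping condition $(1+\tau)\gamma_1\ge\gamma_2$ now holds, and it returns this allocation. $\square$
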